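\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\weak}[1]{\|#1\|_{W^{-1,1}}}

\begin{document}
\title{A Short Proof of the Mixing Estimate for\\ Passive Scalar Transport by $BV$ Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huysmans and Said bounded the rate of mixing by a divergence-free $BV$ vector field by a tower of exponentials. We give a short proof of their theorem, with the same tower. Of their two nested pigeonhole arguments, one disappears when Alberti's mollifier is averaged over many scales. The other becomes a few lines about the Lipschitz matrix field that correlates best with the velocity gradient. The proof covers time-dependent vector fields and does not assume uniqueness of solutions.
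\end{abstract}

\section{Introduction}

This paper concerns the speed at which a divergence-free vector field of bounded variation can mix a passive scalar. Ambrosio \cite{Amb}, extending the theory of DiPerna and Lions \cite{DL}, showed that transport along such a field is well posed. Huysmans and Said \cite{HS} made this quantitative and obtained the first lower bound on mixing that depends on the field only through its $BV$ norm. To our knowledge, their argument is the only proof of such a bound. Our purpose is to give a simpler one.

Let $d\ge2$ and $\T^d=\R^d/\mathbb{Z}^d$. Let $u\in L^1(\T^d\times[0,T];\R^d)$ be divergence-free, with
\[
    L=\int_0^T\|\nabla u(\cdot,t)\|_{L^1}\,dt<\infty,
\]
where $\|\nabla u\|_{L^1}$ stands for the total variation. Let $\rho$ be a bounded weak solution of
\begin{equation}\label{eq:TE}
    \partial_t\rho+\nabla\cdot(u\rho)=0,
\end{equation}
and write $\rho_t$ for its weak trace at time $t$. Mixing is measured in $W^{-1,1}$, with the norm dual to $\|f\|_{W^{1,\infty}}=\|f\|_{L^\infty}+\|\nabla f\|_{L^\infty}$. We denote by $\exp^n$ the $n$-fold iterate of the exponential.

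\begin{theorem}\label{thm:A}
There are constants $A,B>0$, depending only on $d$, such that for every $\kappa>0$ the condition
\[
    \weak{\rho_0}\le\kappa\left(\exp^{\left\lceil A\exp\left(\frac{B}{\kappa}\|\rho_0\|_{L^\infty}L\right)\right\rceil}\left(\frac{\|\rho_0\|_{L^\infty}}{\kappa}\right)\right)^{-1}
\]
implies $\weak{\rho_T}\le\kappa$.
\end{theorem}

Read backwards in time, the same estimate limits the decay of the weak norm.

\begin{corollary}[Mixing bound]\label{cor:B}
With the same constants, if $\rho_0\ne0$ and $q=\|\rho_0\|_{L^\infty}/\weak{\rho_0}$, then
\[
    \weak{\rho_T}\ge\weak{\rho_0}\left(\exp^{\lceil A\exp(BqL)\rceil}(q)\right)^{-1}.
\]
\end{corollary}

For time-independent $u$ we have $L=T\|\nabla u\|_{L^1}$, and these are exactly Theorem A and Corollary B of \cite{HS}. For the time-dependent case, that paper refers to the thesis \cite{Huy}.

Much better bounds hold in smaller classes. Mixing is at most exponential for $W^{1,p}$ fields with $p>1$ \cite{CDL,Seis,IKX,Leg}, for planar shears \cite{Coo}, and for quarter turns of squares \cite{HSSS}. Bressan \cite{Bre} conjectured an exponential bound in terms of $L$ alone. This was recently disproved by Bou-Rabee and Cooperman \cite{BRC}, who mix to scale $e^{-cL\log L}$. We do not narrow the gap between their example and the tower.

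\subsection{Motivation}

The proof in \cite{HS} pairs $\rho$ with a mollified solution of the backward equation. Near each point it uses Alberti's mollifier (see \cite{AC}), adapted to a matrix $M$ that approximates the direction of $\nabla u$. We keep this plan, as well as the idea from \cite{HS} of selecting a scale by the pigeonhole principle.

There are two obstacles: the mollifier varies from point to point, and the direction of $\nabla u$ has no uniform regularity. In \cite{HS}, each is met with a difference-of-norms estimate, a further frequency cutoff with its own remainder, and a pigeonhole argument. The two arguments are then nested. We replace both.

First, we average the mollifier over a long range of scales. On the Fourier side, a change of shape then only shifts the range of averaging. All the mollifiers are therefore close to each other as operators on $L^2$, and no scale has to be selected for the scalar.

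Second, we do not approximate the direction of $\nabla u$. We take $M$ to maximise $\int M:\nabla u$ among matrix fields with $|M|\le1$ and a given Lipschitz constant. The commutator has the form $\int\Sigma:\nabla u$, and Alberti's identity says that $\Sigma$ is almost orthogonal to $M$. If the commutator were large, adding a small multiple of $\Sigma$ to $M$ would raise the correlation to first order and the length only to second order. The maximum would thus grow by a definite amount when the Lipschitz constant is increased. This can happen only boundedly often.

Both devices have precedents. Logarithmic averaging over scales is used for Sobolev fields in \cite{BBJ,BJ,HS2}, and slowly varying frequency cutoffs in \cite{DPF}. The second device is an increment argument of the kind that proves regularity lemmas \cite{LS}. Mollifiers that depend on the base point appear in \cite{Ler}. We use no result from these papers or from \cite{Amb,HS}.

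\section{Outline of the proof}

The constants $C$, and those implied by $\lesssim$, depend only on $d$. Matrices carry the Euclidean inner product $P:Q$ and norm $|P|$, and $(\nabla u)_{ij}=\partial_ju_i$. We fix a radial probability density $\varphi\in C_c^\infty(\R^d)$ supported in the unit ball, and put $\varphi_\ell(h)=\ell^{-d}\varphi(h/\ell)$. Functions supported in $\{|h|<1/2\}$ are also regarded as functions on $\T^d$.

Until Subsection \ref{sec:final} we assume the normalisation
\begin{equation}\label{eq:normal}
    T=1,\qquad|\rho|\le1,\qquad\int_{\T^d}u(x,t)\,dx=0\quad\text{and}\quad\|\nabla u(\cdot,t)\|_{L^1}\le L\quad\text{for a.e. }t.
\end{equation}
The Sobolev inequality and the usual mollification estimate in $BV$ then give, for a.e.\ $t$,
\begin{equation}\label{eq:BV}
    \|u(\cdot,t)\|_{L^{d/(d-1)}}\lesssim L,\qquad\|(u-u*\varphi_\ell)(\cdot,t)\|_{L^1}\lesssim\ell L.
\end{equation}

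We must bound $\int\rho_1\phi_1\,dx$ for an arbitrary $\phi_1$ with $\|\phi_1\|_{W^{1,\infty}}\le1$. Let $\phi$ be a solution of \eqref{eq:TE} with final value $\phi_1$ and $|\phi|\le1$, and set
\[
    D(x,t,h)=\rho(x,t)\phi(x+h,t),\qquad|D|\le1.
\]
By the product rule, every Lipschitz function $F(x,t,h)$ on $\T^d\times[0,1]\times\T^d$ satisfies
\begin{equation}\label{eq:twopoint}
    \frac{d}{dt}\iint DF\,dx\,dh=\iint D\Big[\big(\partial_t+u(x,t)\cdot\nabla_x\big)F+\big(u(x+h,t)-u(x,t)\big)\cdot\nabla_hF\Big]\,dx\,dh
\end{equation}
in the time-integrated sense. The appendix recalls why $\phi$ exists and why \eqref{eq:twopoint} holds. The next two subsections supply the ingredients for our choice of $F$.

\subsection{Averaging Alberti's mollifier over scales}

Let $\Lambda\ge1$ and $N\ge4\Lambda$. For a traceless matrix $P$ with $|P|\le2$, define
\begin{equation}\label{eq:K}
    K^P(h)=\frac{1}{\Lambda N}\int_0^\Lambda\int_N^{2N}e^{d\tau}\varphi\big(e^{\tau}e^{-sP}h\big)\,d\tau\,ds.
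\end{equation}
The average in $s$ is Alberti's construction, and the average in $\tau$ runs over scales.

\begin{proposition}\label{prop:kernel}
The function $K^P$ is an even probability density, supported in $\{|h|\le e^{-N/2}\}$, with $\|K^P\|_{C^2}\le e^{CN}$. For every matrix $Q$ and every $f\in L^2(\T^d)$,
\begin{align}
    \int|Qh\cdot\nabla K^P(h)|\,dh&\lesssim\frac1\Lambda+e^{4\Lambda}|Q-P|,\label{eq:alberti}\\
    \|(K^P-K^0)*f\|_{L^2}&\le\frac{4\Lambda}{N}\|f\|_{L^2}.\label{eq:plancherel}
\end{align}
\end{proposition}

\subsection{The pigeonhole principle}

For a continuous matrix field $S$ on $\T^d\times[0,1]$, write $\langle S,\nabla u\rangle$ for its integral against the measure $\nabla u$. Thus $|\langle S,\nabla u\rangle|\le L\|S\|_{L^\infty}$. Lipschitz constants are taken in space and time together.

\begin{proposition}\label{prop:extremal}
Let $H\ge1$ and $0<\lambda_0<\dots<\lambda_H$. There are an index $n<H$ and a traceless matrix field $M$, with $|M|\le1$ and $\Lip M\le\lambda_n$, such that every matrix field $S$ with $\Lip S\le\lambda_{n+1}-\lambda_n$ satisfies
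\[
    |\langle S,\nabla u\rangle|\le L\left(\|S:M\|_{L^\infty}+\frac{1+\|S\|_{L^\infty}^2}{\sqrt H}\right).
\]
\end{proposition}

\subsection{The four terms}

Take any $\Lambda\ge\max(L,\Lambda_*)$ and $\lambda_0\ge e^{5\Lambda}$, where $\Lambda_*\ge1$ is a large constant depending only on $d$. Apply Proposition \ref{prop:extremal} with
\[
    H=\lceil e^{20\Lambda}\rceil,\qquad\lambda_{j+1}=\exp^3(\lambda_j).
\]
This gives $n$ and $M$. Put $\lambda=\lambda_n$ and $N=e^\lambda$, so that
\begin{equation}\label{eq:sizes}
    L\le\Lambda\le e^{5\Lambda}\le\lambda,\qquad\lambda_{n+1}=\exp(\exp N).
\end{equation}

The space of traceless matrices has dimension $d^2-1$. Let $\theta$ be a standard mollifier of radius $1/\lambda$ on it, so that $0\le\theta\lesssim\lambda^{d^2-1}$ and $|\nabla\theta|\lesssim\lambda^{d^2}$. Our kernel is
\[
    k(x,t,h)=\int\theta\big(P-M(x,t)\big)K^P(h)\,dP.
\]
Only matrices with $|P|\le2$ contribute. The kernel is a probability density in $h$, supported in $\{|h|\le e^{-N/2}\}$. Both $k$ and $\nabla_hk$ have supremum and Lipschitz constant at most $e^{CN}$. Taking $F=k$ in \eqref{eq:twopoint} gives
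\[
    \int\rho_1\phi_1\,dx=I_1+I_2+I_3+I_4,
\]
where
\begin{align*}
    I_1&=\iint\rho_1(x)\big(\phi_1(x)-\phi_1(x+h)\big)k(x,1,h)\,dx\,dh,\\
    I_2&=\iint\rho_0(x)\phi_0(x+h)k(x,0,h)\,dx\,dh,\\
    I_3&=\int_0^1\!\!\iint D\,\big(\partial_t+u(x,t)\cdot\nabla_x\big)k\,dx\,dh\,dt,\\
    I_4&=\int_0^1\!\!\iint D\,\big(u(x+h,t)-u(x,t)\big)\cdot\nabla_hk\,dx\,dh\,dt.
\end{align*}
The first two are boundary terms, $I_3$ is the cost of varying the mollifier, and $I_4$ is the commutator.

\begin{proposition}\label{prop:four}
With these choices,
\[
    |I_1|\lesssim\frac1\lambda,\qquad|I_2|\lesssim\lambda_{n+1}\weak{\rho_0},\qquad|I_3|\lesssim\frac1\lambda,\qquad|I_4|\lesssim\frac1\lambda+\frac L\Lambda.
\]
\end{proposition}

Since $\lambda\ge\lambda_0$ and $\lambda_{n+1}\le\lambda_H$, taking the supremum over $\phi_1$ yields
\begin{equation}\label{eq:main}
    \weak{\rho_1}\le C_0\left(\frac L\Lambda+\frac1{\lambda_0}+\exp^{3H}(\lambda_0)\weak{\rho_0}\right)
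\end{equation}
with $C_0=C_0(d)$. Theorem \ref{thm:A} and Corollary \ref{cor:B} follow from this by choosing $\Lambda$ and $\lambda_0$.

\begin{remark}
The tower arises as follows. To make $I_3$ small, $N$ must exceed a power of $\lambda$, and the kernel then involves scales as small as $e^{-N}$. Each step from $\lambda_n$ to $\lambda_{n+1}$ therefore costs a fixed number of exponentials. The factor $e^{4\Lambda}$ in \eqref{eq:alberti} is the reason for taking exponentially many steps.
\end{remark}

\section{Main results}

\subsection{Proof of Proposition \ref{prop:kernel}}

\begin{proof}
Let $\varphi_{s,\tau}(h)$ be the integrand in \eqref{eq:K}. Since $\det e^{sP}=1$, it is an even probability density. The matrices $e^{\pm sP}$ have operator norm at most $e^{2\Lambda}\le e^{N/2}$. This gives the support and the $C^2$ bound and, after substituting $z=e^\tau e^{-sP}h$,
\[
    \int|h|\,|\nabla\varphi_{s,\tau}(h)|\,dh\le e^{4\Lambda}\int|z|\,|\nabla\varphi(z)|\,dz.
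\]
Alberti's identity $Ph\cdot\nabla\varphi_{s,\tau}=-\partial_s\varphi_{s,\tau}$, which is the chain rule, gives $\int|Ph\cdot\nabla K^P|\,dh\le2/\Lambda$ on integrating in $s$. Writing $Q=P+(Q-P)$ proves \eqref{eq:alberti}.

As $\varphi$ is radial, $\widehat\varphi(\xi)=g(|\xi|)$ with $|g|\le1$. For fixed $s$ and $\xi$ we have $|(e^{sP})^{\mathsf T}\xi|=e^\sigma|\xi|$ for some $|\sigma|\le2\Lambda$. Hence
\[
    \int_N^{2N}\widehat{\varphi_{s,\tau}}(\xi)\,d\tau=\int_{N-\sigma}^{2N-\sigma}g(e^{-\tau}|\xi|)\,d\tau.
\]
This differs by at most $2|\sigma|\le4\Lambda$ from its value at $\sigma=0$, which is $N\widehat{K^0}(\xi)$. Averaging in $s$ gives $|\widehat{K^P}-\widehat{K^0}|\le4\Lambda/N$, and \eqref{eq:plancherel} follows from Plancherel's theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:extremal}}

\begin{proof}
Let
\[
    m_j=\max\big\{\langle M,\nabla u\rangle:\ |M|\le1,\ \Lip M\le\lambda_j\big\}.
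\]
The maximum is attained by the Arzel\`a--Ascoli theorem, and $0\le m_0\le\dots\le m_H\le L$. So there is $n<H$ with $m_{n+1}\le m_n+L/H$. Let $M$ attain $m_n$. Since $\nabla u$ is traceless, the traceless part of $M$ also attains $m_n$, and we replace $M$ by it.

Given $S$, put $\eta=H^{-1/2}$ and $\gamma=\eta\|S:M\|_{L^\infty}+\eta^2\|S\|_{L^\infty}^2$. Expanding the square gives $|M\pm\eta S|^2\le1+2\gamma\le(1+\gamma)^2$. Thus $(M\pm\eta S)/(1+\gamma)$ is admissible for $m_{n+1}$, and
\[
    m_n\pm\eta\langle S,\nabla u\rangle\le(1+\gamma)m_{n+1}\le m_n+L\eta^2+L\gamma.
\]
Subtract $m_n$ and divide by $\eta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:four}}

\begin{proof}
We use \eqref{eq:sizes} and $N=e^\lambda$ throughout.

\emph{The boundary terms.} As $\phi_1$ is $1$-Lipschitz, $|I_1|\le e^{-N/2}\lesssim1/\lambda$. In $I_2$, the datum $\rho_0$ is tested against $x\mapsto\int\phi_0(z)k(x,0,z-x)\,dz$. This function has $W^{1,\infty}$ norm at most $e^{CN}\lesssim\lambda_{n+1}$.

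\emph{The term $I_3$.} Since $\int\theta(P-M)\,dP=1$ is constant in $(x,t)$, we may subtract $K^0$ from $K^P$ when differentiating $k$ in these variables. Therefore
\[
    I_3=\int_{|P|\le2}\int_0^1\!\!\int\rho\;(\partial_t+u\cdot\nabla_x)\big[\theta(P-M)\big]\;\big((K^P-K^0)*\phi\big)\,dx\,dt\,dP.
\]
The middle factor is at most $C\lambda^{d^2+1}(1+|u|)$. The last factor is bounded by $2$, so by \eqref{eq:plancherel} its norm in $L^d(\T^d)$ is at most $C(\Lambda/N)^{2/d}$. H\"older's inequality and \eqref{eq:BV} give
\[
    |I_3|\lesssim\lambda^{d^2+1}(1+L)(\Lambda/N)^{2/d}\lesssim1/\lambda.
\]

\emph{The term $I_4$.} Let $\ell=e^{-N^2}$. By \eqref{eq:BV}, replacing $u$ by $v=u*\varphi_\ell$ changes $I_4$ by at most $\ell Le^{CN}\lesssim1/\lambda$. Writing $v(x+h,t)-v(x,t)=\int_0^1\nabla v(x+rh,t)h\,dr$, the new integral becomes $\langle\Sigma,\nabla u\rangle$, where
\[
    \Sigma(y,t)=\int_0^1\!\!\iint D(x,t,h)\,\varphi_\ell(x+rh-y)\,\nabla_hk(x,t,h)\otimes h\,dx\,dh\,dr.
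\]
We check that $\Sigma$ is Lipschitz and almost orthogonal to $M$.

The factor multiplying $D$ has Lipschitz constant at most $e^{CN^2}$ in $(x,t,h,y)$. This controls the dependence of $\Sigma$ on $y$. It also controls the dependence on $t$: use the entries of this factor as $F$ in \eqref{eq:twopoint}, and recall that $\|u(\cdot,t)\|_{L^1}\lesssim L$. For $\Lambda_*$ large we obtain
\[
    \Lip\Sigma\le e^{CN^2}\le\lambda_{n+1}-\lambda_n.
\]

Where the integrand is nonzero, $|x-y|\le\ell+e^{-N/2}\le\lambda^{-2}$, and so $|M(x,t)-M(y,t)|\le1/\lambda$. There $\theta(P-M(x,t))$ is bounded by a constant times the uniform probability density on the ball $\mathcal B=\{P:|P-M(y,t)|\le2/\lambda\}$ of traceless matrices. Insert this bound and integrate $\varphi_\ell$ in $x$. By \eqref{eq:alberti} and $\lambda\ge e^{5\Lambda}$, every matrix $Q$ satisfies
\[
    |\Sigma(y,t):Q|\lesssim\sup_{P\in\mathcal B}\int|Qh\cdot\nabla K^P(h)|\,dh\lesssim\frac1\Lambda+e^{4\Lambda}|Q-M(y,t)|.
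\]
The choice $Q=M(y,t)$ gives $|\Sigma:M|\lesssim1/\Lambda$, and the supremum over $|Q|\le1$ gives $|\Sigma|\lesssim e^{4\Lambda}$. Proposition \ref{prop:extremal} now yields
\[
    |\langle\Sigma,\nabla u\rangle|\lesssim L\left(\frac1\Lambda+\frac{e^{8\Lambda}}{e^{10\Lambda}}\right)\lesssim\frac L\Lambda.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:A} and Corollary \ref{cor:B}}\label{sec:final}

\begin{proof}
We return to the setting of the introduction. We claim that if $|\rho|\le R$ and $0<\kappa\le R$, then
\begin{equation}\label{eq:linear}
    2\weak{\rho_T}\le\kappa+\exp^{\lceil A\exp(BRL/\kappa)\rceil}(R/\kappa)\,\weak{\rho_0}.
\end{equation}
By homogeneity, take $R=1$. Passing to $\rho(x+b(t),t)$, where $b(t)=\int_0^t\int u\,dx\,dt'$, removes the mean of $u$. Next use
\[
    \frac1{L+\kappa}\int_0^t\Big(\|\nabla u(\cdot,t')\|_{L^1}+\frac\kappa T\Big)\,dt'
\]
as the time variable. Neither step changes the norms of the initial and final data, and \eqref{eq:normal} now holds with $L+\kappa$ in place of $L$.

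Let $C_1=\max(\Lambda_*,4C_0)$, and apply \eqref{eq:main} with
\[
    \Lambda=C_1(L+\kappa)/\kappa,\qquad\lambda_0=e^{5\Lambda}/\kappa.
\]
These are admissible because $\kappa\le1$. The first two terms of \eqref{eq:main} contribute at most $2C_0\kappa/C_1\le\kappa/2$. For the third, $e^x\ge ex$ implies $\exp^H(x)\ge e^Hx$. Both $e^{5\Lambda}$ and $2C_0$ are at most $e^H$, so
\[
    2C_0\exp^{3H}(\lambda_0)\le\exp^{5H}(1/\kappa).
\]
Since $5H\le10e^{20\Lambda}$, this proves \eqref{eq:linear} with $A=10e^{20C_1}$ and $B=20C_1$.

If $\rho_0=0$, letting $\kappa\to0$ in \eqref{eq:linear} gives $\rho_T=0$, and likewise at every earlier time. Bounded solutions are therefore unique. Some solution with datum $\rho_0$ is bounded by $\|\rho_0\|_{L^\infty}$ (see the appendix), so we may take $R=\|\rho_0\|_{L^\infty}$.

Theorem \ref{thm:A} now follows from \eqref{eq:linear} when $\kappa\le R$, and from $\weak{\rho_T}\le R$ otherwise. Corollary \ref{cor:B} is \eqref{eq:linear} for the time-reversed solution, with $\kappa=\weak{\rho_0}\le R$.
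\end{proof}

\section{Appendix}

We recall two standard facts, which need only that $u$ is integrable and divergence-free.

\subsection{Existence of bounded solutions}

Prescribe $f\in L^\infty$ at the initial or the final time. Approximate $u$ in $L^1$ by smooth divergence-free fields, and transport $f$ along their flows. The resulting solutions are bounded by $\|f\|_{L^\infty}$. Any weak-$*$ limit point obeys the same bound and solves \eqref{eq:TE} with the prescribed value.

\subsection{Proof of identity \eqref{eq:twopoint}}

For smooth $a$, the weak formulation says that $t\mapsto\int\rho_ta\,dx$ is absolutely continuous with derivative $\int\rho_t\,u\cdot\nabla a\,dx$. The same holds for $\phi$. If $F=a(x)b(x+h)c(t)$ with smooth factors, then
\[
    \iint DF\,dx\,dh=c(t)\int\rho_ta\,dx\int\phi_tb\,dx,
\]
and \eqref{eq:twopoint} is the product rule. Such functions span a dense subspace of $C^1$. A Lipschitz $F$ is a uniform limit of $C^1$ functions whose gradients stay bounded and converge almost everywhere, so the general case follows by dominated convergence.

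\end{document}
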